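# Minami's estimate for alloy-type potentials by two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Minami estimate of Tautenhahn and Veselić for discrete alloy-type models with sign-changing single-site potential, under the same hypotheses and with the same constant. Minami's determinant is a Gram determinant, and this bounds it pointwise by a product of derivatives of two bounded angles. Two integrations by parts finish the proof. In a separate section we read the same product as a Jacobian. This gives estimates of all orders, with different constants, for every bounded density.

## 1. The theorem and what is new

Let $u:\mathbb Z^d\to\mathbb R$ have finite support, and suppose that $\hat u(\theta)=\sum_k u(k)e^{\mathrm i k\cdot\theta}$ never vanishes. By Wiener's $1/f$ theorem, the convolution operator
$$(A\omega)(v)=\sum_k u(v-k)\,\omega_k$$
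has a bounded inverse on $\ell^1(\mathbb Z^d;\mathbb R)$. As in [TV1], put $C_u=\|A^{-1}\|_{\ell^1\to\ell^1}$.

Let $\Lambda\subset\mathbb Z^d$ be finite, let $\lambda>0$, and let the $\omega_k$ be i.i.d. with density $\rho$. On $\ell^2(\Lambda)$ consider
$$H=H_0+\lambda V_\omega,\qquad V_\omega(v)=(A\omega)(v),\qquad G=(H-z)^{-1},\qquad \eta=\operatorname{Im}z>0 .$$
Here $H_0$ is any fixed Hermitian matrix, for example the restriction of $-\Delta$ to $\Lambda$. We write $G_X=(G(v,w))_{v,w\in X}$ for $X\subset\Lambda$, and $\operatorname{Im}M=(M-M^*)/2\mathrm i$.

**Theorem 1** (Tautenhahn–Veselić [TV1, Theorem 3.2]). *Let $\rho\in W^{2,1}(\mathbb R)$ have compact support. Then for all $x\ne y$ in $\Lambda$,*
$$\mathbb E\,\det\operatorname{Im}G_{\{x,y\}}\le\Big(\frac\pi\lambda\Big)^2\,\frac{C_u^2}{4}\,\max\{\|\rho'\|_1^2,\|\rho''\|_1\}.$$

### Previous work

For $u=\delta_0$ and bounded $\rho$, Minami [M] proved the bound $(\pi\|\rho\|_\infty/\lambda)^2$. Graf and Vaghi [GV] and Bellissard, Hislop and Stolz [BHS] extended it to general $H_0$ and to larger determinants. These proofs go through *Minami's lemma*:
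$$\iint\det\operatorname{Im}\big[\operatorname{diag}(v_1,v_2)-M\big]^{-1}\,dv_1\,dv_2\le\pi^2\qquad(\operatorname{Im}M>0).$$
It is proved by explicit integration in [M, GV], by induction with Schur complements in [GV], and by Gaussian integrals in [BHS].

Combes, Germinet and Klein [CGK] gave a simple proof of the eigenvalue-counting consequence of Minami's estimate for independent potentials. Klopp [K2] carried that argument over to potentials with regular conditional distributions. Alloy-type potentials need not have this property [TV2].

The only proof of Theorem 1 that I know is the one in [TV1]. It has five ingredients:

1. finite circulant versions of $A$, with a uniform bound on their inverses, adapted from [V2];
2. a change of all the random variables;
3. the rank-two Krein formula, with the positivity of $\operatorname{Im}M$;
4. Minami's lemma, quoted from the papers above;
5. the embedding $W^{2,1}(\mathbb R^2)\subset L^\infty(\mathbb R^2)$ with an explicit constant, established in an appendix.

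### What is new

The proof in Section 2 uses none of these five ingredients and quotes no result on random operators. Beyond the finiteness of $C_u$, it needs only elementary linear algebra and integration by parts. No spectral-averaging integral has to be evaluated.

Section 3 removes the smoothness assumption on $\rho$, at the price of a different constant. It is not needed for Theorem 1.

Several ideas have antecedents. Step 1 below is a pointwise relative of the induction step in [GV], where a Hadamard-type inequality is applied after an integration. Making the second factor independent of the potential at $x$ is also the strategy of [CGK]. Integrating by parts in the disorder goes back to Wegner's argument [W], and Veselić [V1] does it along linear combinations of coupling constants. The final estimate (5) is the same elementary one as in [TV1].

## 2. Proof of Theorem 1

The matrix $H$ depends only on the $\omega_k$ with $k$ in the finite set $S=\Lambda-\operatorname{supp}u$. So we take $\omega\in\mathbb R^S$, with density $p(\omega)=\prod_{k\in S}\rho(\omega_k)$. Write $\partial_k=\partial/\partial\omega_k$, and $\partial_a=\sum_k a_k\partial_k$ for $a\in\mathbb R^S$. Let $H'$ be $H$ with row and column $x$ deleted, and put $G'=(H'-z)^{-1}$.

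**Step 1: a Gram determinant.** Since $\operatorname{Im}G=\eta\,G^*G$, the matrix $\operatorname{Im}G_{\{x,y\}}$ is $\eta$ times the Gram matrix of $G\delta_x$ and $G\delta_y$.

Let $\psi=G'\delta_y$, extended by $\psi(x)=0$. Then $(H-z)\psi$ agrees with $\delta_y$ away from $x$, so $\psi=G\delta_y+c\,G\delta_x$ for some $c\in\mathbb C$. Replacing $G\delta_y$ by $\psi$ therefore does not change the Gram determinant, and
$$
\begin{aligned}
\det\operatorname{Im}G_{\{x,y\}}
&=\eta^2\Big(\|G\delta_x\|^2\|\psi\|^2-|\langle G\delta_x,\psi\rangle|^2\Big)\\
&\le \eta\|G\delta_x\|^2\cdot\eta\|G'\delta_y\|^2
=\operatorname{Im}G(x,x)\,\operatorname{Im}G'(y,y).
\end{aligned}\tag{1}
$$

**Step 2: two angles.** Both factors in (1) are strictly positive. Hence
$$\alpha=\frac\pi2-\arg G(x,x),\qquad\beta=\frac\pi2-\arg G'(y,y)$$
are smooth functions on $\mathbb R^S$ with values in $(-\pi/2,\pi/2)$.

Let $a$ and $b$ be the restrictions to $S$ of $A^{-1}\delta_x$ and $A^{-1}\delta_y$, so that $\|a\|_1,\|b\|_1\le C_u$. Coordinates outside $S$ do not affect the potential in $\Lambda$. Therefore
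$$\partial_aH=\lambda P_x,\qquad\partial_bH'=\lambda P_y,\qquad\partial_aH'=0,$$
where $P_v$ is the projection onto $\delta_v$. From $\partial_aG=-\lambda GP_xG$ we get $\partial_a\log G(x,x)=-\lambda G(x,x)$. Likewise $\partial_b\log G'(y,y)=-\lambda G'(y,y)$, while $\partial_aG'=0$. Taking imaginary parts,
$$\partial_a\alpha=\lambda\operatorname{Im}G(x,x),\qquad\partial_b\beta=\lambda\operatorname{Im}G'(y,y)>0,\qquad\partial_a\beta=0.\tag{2}$$
Together with (1), this gives
$$\lambda^2\det\operatorname{Im}G_{\{x,y\}}\le\partial_a\alpha\;\partial_b\beta=\partial_a(\alpha\,\partial_b\beta).\tag{3}$$

**Step 3: two integrations by parts.** The density $p$ lies in $W^{2,1}(\mathbb R^S)$ and has compact support. Recall that for real $q\in W^{1,1}$ one has $|q|\in W^{1,1}$ and $\big|\partial_b|q|\big|\le|\partial_bq|$. (Let $\varepsilon\downarrow0$ in $\sqrt{q^2+\varepsilon^2}-\varepsilon$.) Using (3), $|\alpha|,|\beta|<\pi/2$ and $\partial_b\beta>0$, we obtain
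$$
\begin{aligned}
\lambda^2\,\mathbb E\det\operatorname{Im}G_{\{x,y\}}
&\le-\int\alpha\;\partial_b\beta\;\partial_ap\;d\omega
\;\le\;\frac\pi2\int\partial_b\beta\;|\partial_ap|\;d\omega\\
&=-\frac\pi2\int\beta\;\partial_b|\partial_ap|\;d\omega
\;\le\;\frac{\pi^2}4\,\|\partial_b\partial_ap\|_1 .
\end{aligned}\tag{4}
$$
Finally, $\|\partial_j\partial_kp\|_1$ equals $\|\rho'\|_1^2$ for $j\ne k$ and $\|\rho''\|_1$ for $j=k$. Thus
$$\|\partial_b\partial_ap\|_1\le\sum_{j,k}|a_j|\,|b_k|\,\|\partial_j\partial_kp\|_1\le C_u^2\max\{\|\rho'\|_1^2,\|\rho''\|_1\}.\tag{5}$$
This proves Theorem 1. ∎

## 3. A by-product: bounded densities

Theorem 1 does not cover the uniform distribution, for example. For bounded densities, eigenvalue-counting estimates of all orders were stated in [K2, Theorem 1.1], even for $u\in\ell^1$. However, the lemma on conditional distributions used there was shown to be incorrect in [TV2, Section 3]. We prove such estimates for finitely supported $u$. I know of no earlier complete proof.

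**Theorem 2.** *Let $u$ be as in Section 1, let $r=|\operatorname{supp}u|$, and let $\rho$ be any bounded probability density. For every $X\subset\Lambda$ with $|X|=n\ge1$,*
$$\mathbb E\,\det\operatorname{Im}G_X\le\Big(\frac{2\pi nr\,C_u\|\rho\|_\infty}{\lambda}\Big)^n .$$

Because $\partial_a\beta=0$, the product in (3) is a Jacobian of the bounded map $(\alpha,\beta)$. Its integral can therefore be estimated by counting preimages. (Jacobians of pairs of eigenvalues play a related role in [K1].) We use two classical facts, whose combination is a standard device.

* **Area formula** [EG, Section 3.3]. If $U\subset\mathbb R^n$ is open and $\Phi:U\to\mathbb R^n$ is $C^1$, then $\int_U|\det D\Phi|\,dt=\int_{\mathbb R^n}\#\{t\in U:\Phi(t)=\theta\}\,d\theta$.
* **Bézout's inequality** [BCR, Section 11.5]. A system of $n$ real polynomials of degree at most $m$ in $n$ variables has at most $m^n$ real zeros at which its Jacobian is nonzero.

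*Proof of Theorem 2.* Write $X=\{x_1,\dots,x_n\}$. For $1\le i\le n+1$, let $H_i$ be the restriction of $H$ to $\Lambda\setminus\{x_1,\dots,x_{i-1}\}$. For $i\le n$ put
$$G_i=(H_i-z)^{-1},\qquad\alpha_i=\frac\pi2-\arg G_i(x_i,x_i),\qquad a^i=(A^{-1}\delta_{x_i})|_S .$$

As in Step 1, the extension of $G_i\delta_{x_i}$ by zero differs from $G\delta_{x_i}$ by a linear combination of the $G\delta_{x_j}$ with $j<i$. The two families of vectors thus have the same Gram determinant, and Hadamard's inequality gives
$$\det\operatorname{Im}G_X\le\prod_{i=1}^n\operatorname{Im}G_i(x_i,x_i).$$
As in Step 2, $\partial_{a^i}\alpha_i=\lambda\operatorname{Im}G_i(x_i,x_i)$, and $\partial_{a^j}\alpha_i=0$ for $j<i$. So the matrix $(\partial_{a^j}\alpha_i)$ is triangular, and by multilinearity
$$\lambda^n\det\operatorname{Im}G_X\le\det(\partial_{a^j}\alpha_i)_{i,j}
=\sum_{k_1,\dots,k_n\in S}a^1_{k_1}\cdots a^n_{k_n}\,\det(\partial_{k_j}\alpha_i)_{i,j}.\tag{6}$$
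Terms with a repeated index vanish.

Fix distinct $k_1,\dots,k_n$, put $t=(\omega_{k_1},\dots,\omega_{k_n})$, and freeze the other coordinates. Let
$$\Phi=(\alpha_1,\dots,\alpha_n):\mathbb R^n\to(-\pi/2,\pi/2)^n,\qquad U=\{t:\det D\Phi(t)\ne0\}.$$
We claim that each $\theta$ has at most $(2nr)^n$ preimages in $U$.

Let $F_i=\det(H_i-z)$, where an empty determinant is $1$. The variables $t$ enter $H$ affinely and in at most $nr$ diagonal entries. Hence $F_i$ is a polynomial in $t$ of degree at most $nr$. It has no real zeros, because $\eta>0$. By Cramer's rule, $G_i(x_i,x_i)=F_{i+1}/F_i$. Therefore
$$Q_i(t):=\operatorname{Re}\big(e^{\mathrm i\theta_i}F_{i+1}\overline{F_i}\big)=|F_iF_{i+1}|\,\sin(\alpha_i-\theta_i),$$
and $Q_i$ is a real polynomial of degree at most $2nr$.

If $\Phi(t)=\theta$, then $Q_i(t)=0$ and $\nabla Q_i(t)=|F_iF_{i+1}|\,\nabla\alpha_i(t)$ for all $i$. So every preimage of $\theta$ in $U$ is a zero of $(Q_1,\dots,Q_n)$ with nonzero Jacobian. Bézout's inequality proves the claim.

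The area formula now gives $\int_{\mathbb R^n}|\det D\Phi|\,dt\le(2nr)^n\pi^n$, uniformly in the frozen coordinates. The vector $t$ is independent of those coordinates and has density at most $\|\rho\|_\infty^n$. Hence
$$\mathbb E\,\big|\det(\partial_{k_j}\alpha_i)_{i,j}\big|\le(2\pi nr\|\rho\|_\infty)^n .$$
Insert this in (6) and use $\|a^j\|_1\le C_u$. ∎

## 4. Eigenvalue counting

For completeness we recall the standard passage from determinants to eigenvalues [M, BHS].

**Corollary 3.** *Let $B_n$ be the right-hand side of Theorem 1 (with $n=2$) or of Theorem 2, under the respective hypotheses. Let $N$ be the number of eigenvalues of $H$ in a bounded interval $I$, counted with multiplicity. Then*
$$\mathbb P(N\ge n)\le\mathbb E\binom Nn\le\frac{B_n}{n!}\,|I|^n|\Lambda|^n .$$

*Proof.* We may assume $|I|>0$, since the case of a point follows by shrinking intervals. Let $\operatorname{Re}z$ be the midpoint of $I$ and let $\eta=|I|/2$. Then $\operatorname{Im}(E-z)^{-1}\ge1/|I|$ for $E\in I$. So the positive matrix $\operatorname{Im}G$ has at least $N$ eigenvalues that are $\ge1/|I|$. The $n$-th elementary symmetric function of its eigenvalues is the sum of its principal $n\times n$ minors. Hence
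$$\binom Nn|I|^{-n}\le\sum_{X\subset\Lambda,\ |X|=n}\det\operatorname{Im}G_X .$$
Take expectations and use $\binom{|\Lambda|}{n}\le|\Lambda|^n/n!$. ∎

With the constant of Theorem 1, this is exactly [TV1, Corollary 3.4]. The cases $n=1$ and $n=2$ are the Wegner and Minami estimates that [TV1, Section 4] inserts into the criterion of Germinet and Klopp [GK] to obtain Poisson statistics. That deduction is unchanged. By Theorem 2, both of these inputs hold for every bounded density.

## References

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BHS] J. Bellissard, P. Hislop, G. Stolz, Correlation estimates in the Anderson model, *J. Stat. Phys.* 129 (2007), 649–662. arXiv:math-ph/0703058.

[CGK] J.-M. Combes, F. Germinet, A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, *J. Stat. Phys.* 135 (2009), 201–216. arXiv:0804.3202.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

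[GK] F. Germinet, F. Klopp, Spectral statistics for random Schrödinger operators in the localized regime, *J. Eur. Math. Soc.* 16 (2014), 1967–2031.

[GV] G. M. Graf, A. Vaghi, A remark on the estimate of a determinant by Minami, *Lett. Math. Phys.* 79 (2007), 17–22. arXiv:math-ph/0604033.

[K1] F. Klopp, Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime, *Comm. Math. Phys.* 303 (2011), 233–260.

[K2] F. Klopp, Spectral statistics for weakly correlated random potentials. arXiv:1210.7674.

[M] N. Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, *Comm. Math. Phys.* 177 (1996), 709–725.

[TV1] M. Tautenhahn, I. Veselić, Minami's estimate: beyond rank one perturbation and monotonicity, *Ann. Henri Poincaré* 15 (2014), 737–754. arXiv:1210.3542.

[TV2] M. Tautenhahn, I. Veselić, Discrete alloy-type models: regularity of distributions and recent results. arXiv:1403.7329.

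[V1] I. Veselić, Wegner estimate for discrete alloy-type models, *Ann. Henri Poincaré* 11 (2010), 991–1005. arXiv:1006.4995.

[V2] I. Veselić, Wegner estimates for sign-changing single site potentials, *Math. Phys. Anal. Geom.* 13 (2010), 299–313. arXiv:0806.0482.

[W] F. Wegner, Bounds on the density of states in disordered systems, *Z. Phys. B* 44 (1981), 9–15.
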